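\documentclass[a4paper,oneside,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\bC{\mathbb C}
\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\cO{\mathcal O}
\def\cH{\mathcal H}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fm{\mathfrak m}
\def\one{\mathbf 1}
\def\n{\noindent}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\centerline{\LARGE\bf The Demailly--Pham inequality:}
\vskip3mm
\centerline{\LARGE\bf singular spaces and the case of equality}
\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\n{\bf Abstract.} We extend the lower bound $c(\varphi)\ge\sum e_j(\varphi)/e_{j+1}(\varphi)$ of Demailly and Pham to every plurisubharmonic function on every algebraic klt singularity. Here $c(\varphi)$ is the log canonical threshold, and the $e_j(\varphi)$ are Lelong numbers taken with respect to the valuation of least normalized volume. The bound is sharp on each singularity and strengthens an inequality of Liu. On $\bC^n$ we add a remainder term, and we determine the cases of equality, both in the original bound and in its later refinement by Pham. In particular, an ideal attains the bound if and only if it is generated, up to integral closure, by powers of local coordinates. This was conjectured by Bivi\`a-Ausina and by Baily. The proof rests on a finite family of concave functions, one for each branch of a general curve through the singular point.

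\vskip0.5cm
\n Keywords and Phrases: log canonical threshold, Lelong number, mixed multiplicity, klt singularity, normalized volume.

\section{Notation and main results}

\n We normalize $d^c$ by $dd^c=\frac i\pi\partial\overline\partial$. Let $(X,\Delta)$ be a complex algebraic klt pair of dimension $n\ge2$, with $\Delta\ge0$, considered near a point $0\in X\subset\bC^N$. The \emph{smooth case} is the case $X=\bC^n$, $\Delta=0$. We write $(\cO,\fm)$ for the ring of holomorphic germs at $0$, and $|\fa|=(\sum|f_i|^2)^{1/2}$ for an ideal $\fa=(f_1,\ldots,f_k)$. For $y\in\bR_+^n=[0,+\infty)^n$ we put $|y|=\sum y_j$.

If $\omega$ generates $\cO(m(K_X+\Delta))$, then $\mu=|\omega|^{2/m}$ is a finite measure near $0$. The log canonical threshold of a plurisubharmonic (psh) germ $\varphi\not\equiv-\infty$ is
$$c(\varphi)=\sup\big\{c>0:\ e^{-2c\varphi}\in L^1(\mu)\text{ near }0\big\}.\leqno(1.1)$$
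Let $\cL$ be the set of psh germs $u$ such that $u\ge p\log\|z\|-O(1)$ for some $p$. By [Dem93], functions in $\cL$ have mixed masses
$$e(u_1,\ldots,u_n)=\int_{\{0\}}dd^cu_1\wedge\ldots\wedge dd^cu_n\wedge[X].\leqno(1.2)$$
In this symbol, $u^{[j]}$ means that $u$ is repeated $j$ times, and an $\fm$-primary ideal $\fa$ stands for $\log|\fa|$.

For a valuation $v$ centered at $0$, let $A(v)$ be its log discrepancy, and put
$$\fa_s(v)=\{f\in\cO:\ v(f)\ge s\},\qquad \vol(v)=\lim_{s\to\infty}n!\,s^{-n}\dim\cO/\fa_s(v).$$
The normalized volume $A(v)^n\vol(v)$ of Li [Li18] has a minimizer [Blu18], which is unique up to scaling [XZ21]. We denote by $v_0$ the minimizer with $A(v_0)=n$, and we set
$$\fb_m=\fa_m(v_0),\qquad \rho_m=\tfrac1m\log|\fb_m|.$$
In the smooth case $v_0$ is the order of vanishing at $0$, and $\rho_m=\log\|z\|+O(1)$.
\medskip

\n{\bf Definition 1.3.} {\it For a psh germ $\varphi$, put $\varphi_p=\max(\varphi,p\log\|z\|)$ and
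$$e_j(\varphi)=\lim_{p\to\infty}\ \lim_{m\to\infty}e\big(\varphi_p^{[j]},\rho_m^{[n-j]}\big)\in[0,+\infty],\qquad 0\le j\le n,$$
where $m$ runs through the factorials. If $e_1(\varphi)>0$, put
$$r_j(\varphi)=\frac{e_{j-1}(\varphi)}{e_j(\varphi)},\qquad E(\varphi)=\sum_{j=1}^nr_j(\varphi),$$
where a quotient with infinite denominator is read as $0$.}
\medskip

\n The inner limit is decreasing and the outer one is increasing. We have $e_0=\vol(v_0)>0$ by [LM09], [Cut13], and no denominator vanishes (Corollary 2.2). Our main result needs no assumption on the poles of $\varphi$.
\medskip

\n{\bf Theorem 1.4.} {\it Let $\varphi$ be a psh germ on a klt singularity $0\in(X,\Delta)$. If $e_1(\varphi)=0$, then $c(\varphi)=+\infty$. If $e_1(\varphi)>0$, then
$$c(\varphi)\ \ge\ E(\varphi)=\sum_{j=0}^{n-1}\frac{e_j(\varphi)}{e_{j+1}(\varphi)}.$$}

\n{\bf Remark 1.5.} The bound is sharp on every klt singularity. Indeed $c(\rho_m)\le A(v_0)=n$, while
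$$e_0\le e_j(\rho_m)\le m^{-n}e(\fb_m)\longrightarrow e_0,$$
so that $E(\rho_m)\to n$. Hence the right hand side cannot be multiplied by a constant larger than $1$. Since $E(\varphi)\ge n(e_0/e_n(\varphi))^{1/n}$, the theorem strengthens Liu's inequality [Liu18]
$$c(\log|\fa|)^n\,e(\fa)\ge A(v_0)^n\vol(v_0)$$
for $\fm$-primary ideals, whose smooth case is in [dFEM04]. No other valuation $v$ with $A(v)=n$ can replace $v_0$: the last inequality, written for $v$ and applied to the ideals $\fb_m$, would give $\vol(v)\le\vol(v_0)$.
\medskip

\n{\bf Remark 1.6.} In the smooth case, Demailly and Pham [DP14] proved the bound for $\varphi$ in the local Cegrell class, with the Lelong numbers $\tilde e_j\ge e_j(\varphi)$ of $(dd^c\varphi)^j$. Their sum is at most $E(\varphi)$, by [DP14, Lemma 3.1]. The truncation by $p\log\|z\|$ is also used in [Ph23], and regular local rings of equal characteristic are treated in [Bai26].

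For a singular example, let $X$ be the cone over a projectively normal K-semistable Fano manifold $V$ with $-K_V=\cO_V(q)$. Then $v_0=\frac nq\ord_0$ by [XZ21, Theorems 3.6 and 3.7]. For $\varphi\in\cL$, Theorem 1.4 becomes
$$c(\varphi)\ge\frac qn\sum_{j=0}^{n-1}\frac{\nu_j}{\nu_{j+1}},$$
where $\nu_j$ is the ordinary Lelong number of $(dd^c\varphi)^j\wedge[X]$. Equality holds for $\varphi=\log\|z\|$. At an ordinary double point, $q=n-1$.
\medskip

The remaining statements concern the smooth case. Given local holomorphic coordinates $\zeta$ centered at $0$ and $\beta\in(0,+\infty)^n$, put $\psi_{\zeta,\beta}=\max_j\beta_j^{-1}\log|\zeta_j|$. We call $\beta$ a \emph{weight} of $\varphi$ if $\varphi\le\psi_{\zeta,\beta}+O(1)$ for some $\zeta$, and we set
$$\tau(\varphi)=\inf\big\{|\beta|:\ \beta\text{ is a weight of }\varphi\big\}.\leqno(1.7)$$
Since $c(\psi_{\zeta,\beta})=|\beta|$, we have $E(\varphi)\le c(\varphi)\le\tau(\varphi)$.
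\medskip

\n{\bf Theorem 1.8.} {\it If $\varphi$ is psh near $0\in\bC^n$ and $e_1(\varphi)>0$, then
$$c(\varphi)\ \ge\ E(\varphi)+\frac1{n^2}\big(\tau(\varphi)-E(\varphi)\big).$$}

\n A different refinement of [DP14] is due to Pham. Let $c_j(\varphi)$ be the supremum of $c(\varphi|_H)$ over the $j$-planes $H\ni0$, with $c_0=0$, and let $\gamma_j=c_j(\varphi)-c_{j-1}(\varphi)$. The supremum is attained for almost every $H$, and $\gamma_1\ge\ldots\ge\gamma_n$ (see [Ph17], [Ph23]). Pham's theorem [Ph23, Theorem 1.2] reads
$$\gamma_1\cdots\gamma_j\;e_j(\varphi)\ge1,\qquad1\le j\le n.\leqno(1.9)$$
It is stated in the Cegrell class. Applied to $\varphi_p$ with $p\to\infty$, it gives (1.9) whenever $e_1(\varphi)>0$ and $e_j(\varphi)<+\infty$. The two bounds turn out to have the same extremal functions.
\medskip

\n{\bf Theorem 1.10.} {\it Let $\varphi$ be psh near $0\in\bC^n$, with $e_1(\varphi)>0$ and $e_n(\varphi)<+\infty$. The following are equivalent.

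{\rm(a)} $c(\varphi)=E(\varphi)$.

{\rm(b)} $\gamma_1\cdots\gamma_n\,e_n(\varphi)=1$.

{\rm(c)} In suitable local holomorphic coordinates,
$\displaystyle\varphi\le\max_j\frac{e_j(\varphi)}{e_{j-1}(\varphi)}\log|\zeta_j|+O(1)$.

\n In the local Cegrell class, {\rm(a)} and {\rm(c)} remain equivalent when the $e_j(\varphi)$ are replaced in both by the $\tilde e_j$.}
\medskip

\n For ideals the finiteness assumption can be dropped.
\medskip

\n{\bf Theorem 1.11.} {\it Let $\fa$ be a nonzero proper ideal of $\cO_{\bC^n,0}$. Then $c(\log|\fa|)=E(\log|\fa|)$ if and only if $\fa$ has the same integral closure as $(\zeta_1^{a_1},\ldots,\zeta_k^{a_k})$, for some local holomorphic coordinates $\zeta$ and some positive integers $a_1,\ldots,a_k$.}
\medskip

\n{\bf Remark 1.12.} Theorem 1.11 was conjectured by Bivi\`a-Ausina and, in this generality, by Baily; see [Bai26]. It was known when $\fa$ has the same threshold as the smallest monomial ideal containing it [Biv17], and for homogeneous ideals and for $n=2$ [Bai26]. Equality in the weaker bound $c\ge n/e_n^{1/n}$ was described in [dFEM04] and [Ra15]. Baily also asks whether an ideal can attain Pham's bound without attaining that of [DP14]. The answer is no, by the implication (b)$\Rightarrow$(a) on a general linear section.
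\medskip

\n{\bf Remark 1.13.} We do not know the best constant in Theorem 1.8. It is at most $1/(n-1)$. Indeed, for $\fa=(z_1^2+\ldots+z_n^2)+\fm^d$ with $d\ge3$, one finds $E=\frac12+\frac{n-1}d$, $c=1+\frac{n-2}d$ and $\tau=\frac n2$. For the last value, note that the quadric is nondegenerate, so every weight satisfies $\beta_j+\beta_{\sigma(j)}\ge1$ for all $j$, for some permutation $\sigma$.

\section{Log convexity on a singular space}

\n The symbol (1.2) is symmetric, and it is additive and homogeneous in each variable. We extend it by linearity to differences of functions in $\cL$. By the comparison theorem [Dem93], it increases when some $u_i$ is replaced by a function $u_i'\le u_i+O(1)$ of $\cL$. For $\fm$-primary ideals it is the mixed multiplicity, since both are given by the same intersection number on a resolution (cf.\ [Dem09]). The next lemma is the argument of [Ce04] and [DP14, Lemma 2.1], carried out on $X$.
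\medskip

\n{\bf Lemma 2.1.} {\it If $u,w,u_3,\ldots,u_n\in\cL$, then $e(u-w,u-w,u_3,\ldots,u_n)\ge0$.}
\medskip

\n{\it Proof.} After rescaling, we work in the unit ball. Replace $u$ by $\max(u-C,K\log\|z\|)$, and likewise $w$, with the same large constants $C$ and $K$. The germs at $0$ change only by constants, and $f=u-w$ now has compact support. Put $T=dd^cu_3\wedge\ldots\wedge dd^cu_n\wedge[X]$.

Let $\theta$ be a smooth convex increasing function with $\theta(0)=0$ and $\theta=-1$ on $(-\infty,-2]$. Then $\chi_k=\theta(\frac1k\log\|z\|)$ is smooth and psh, and $u,w$ are bounded on the support of $dd^c\chi_k$. Two integrations by parts give
$$\int-\chi_k\,(dd^cf)^2\wedge T=-\int f\,dd^cf\wedge dd^c\chi_k\wedge T=\int df\wedge d^cf\wedge dd^c\chi_k\wedge T\ge0.$$
As $k\to\infty$, $-\chi_k$ tends boundedly to the characteristic function of $\{0\}$.\qed
\medskip

\n{\bf Corollary 2.2.} {\it If $e_1(\varphi)>0$, then all $e_j(\varphi)$ are positive, $e_j(\varphi)=+\infty$ implies $e_{j+1}(\varphi)=+\infty$, and $r_1(\varphi)\ge\ldots\ge r_n(\varphi)$.}
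\medskip

\n{\it Proof.} Lemma 2.1 gives the Cauchy--Schwarz inequality in the first two variables of (1.2). Letting $m\to\infty$, we get $e_j(\varphi_p)^2\le e_{j-1}(\varphi_p)e_{j+1}(\varphi_p)$. So, for large $p$, the quotients $e_j(\varphi_p)/e_{j-1}(\varphi_p)$ are positive and increase with $j$. Now let $p\to\infty$.\qed
\medskip

\n{\bf Corollary 2.3.} {\it Let $u,w,\rho\in\cL$ satisfy $u\le w+O(1)$ and $e(u^{[n]})=e(w^{[n]})$. Then $e(u^{[j]},\rho^{[n-j]})=e(w^{[j]},\rho^{[n-j]})$ for all $j$.}
\medskip

\n{\it Proof.} Put $f=u-w$. For fixed $k$, the numbers $e(f,u^{[a]},w^{[b]},\rho^{[k]})$ with $a+b=n-1-k$ are nonnegative, and their sum is $e(u^{[n-k]},\rho^{[k]})-e(w^{[n-k]},\rho^{[k]})$. Thus they vanish for $k=0$. If they vanish for some $k\le n-2$, then $e(f,f,u^{[a]},w^{[b]},\rho^{[k]})=0$ for $a+b=n-2-k$. By Cauchy--Schwarz they then vanish for $k+1$.\qed

\section{Proof of the main theorem}

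\n{\bf (3.1) Three known results.}
\smallskip

\n By a \emph{divisorial valuation} we mean $v=\lambda\ord_D$, where $\lambda>0$ and $D$ is a prime divisor on a resolution of $X$ which is mapped to the point $0$. Then $v(\varphi)$ is $\lambda$ times the generic Lelong number of $\varphi$ along $D$.
\smallskip

(A) \emph{Extension} ([OT87], [Dem00, Theorem 4.1]). Let $W$ be a Stein manifold, $u$ a psh function on $W$, and $\sigma:W\to\bC^k$ a holomorphic map with $\|\sigma\|\le e^{-1}$, of rank $k$ along $Z=\sigma^{-1}(0)$. A holomorphic section $f$ of $K_W|_Z$ extends to a section $F$ of $K_W$ with
$$\int_W\frac{|F|^2e^{-2u}}{\|\sigma\|^{2k}\log^2\|\sigma\|}\le C_k\int_Z\Big|\frac f{d\sigma_1\wedge\ldots\wedge d\sigma_k}\Big|^2e^{-2u},$$
provided that the right hand side is finite.
\smallskip

(B) \emph{Valuative formula.} The threshold $c(\varphi)$ is the infimum of $A(v)$ over the divisorial valuations with $v(\varphi)\ge1$. This is [BFJ08, Theorem 5.5], applied at the points of the fiber over $0$ in a log resolution; see also [BBJ21, Appendix B].
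\smallskip

(C) \emph{K-semistability of $v_0$} ([XZ21, \S3.1 and Theorem 3.10]). For every divisorial valuation $v$,
$$\lim_{k\to\infty}\frac{(n+1)!}{k^{n+1}}\int_0^\infty\dim\frac{\fa_s(v)+\fb_k}{\fb_k}\,ds\ \le\ e_0\,A(v).$$

Our task is to bound the left hand side of (C) from below in terms of the $e_j(\varphi)$.
\medskip

\n{\bf (3.2) An inequality for concave functions.}
\smallskip

\n For $r_1\ge\ldots\ge r_n\ge r_{n+1}=0$, consider the linear form
$$L_r(t_0,\ldots,t_n)=\sum_{j=1}^n(r_j-r_{j+1})\big((j+1)t_0-r_1\cdots r_j\,t_j\big),$$
which we also write $L_r\big((t_j)_j\big)$. It is decreasing in $t_1,\ldots,t_n$. We call $r$ \emph{admissible} for $\varphi$ if $r_1\cdots r_j\,e_j(\varphi)\le e_0$ whenever $r_j>0$. In that case, for every $p$,
$$L_r\big((e_j(\varphi_p))_j\big)\ge e_0\sum_{j=1}^n j(r_j-r_{j+1})=e_0|r|.\leqno(3.3)$$
We identify $\bR_+^j$ with the face $\bR_+^j\times\{0\}$ of $\bR_+^n$, and we put
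$$M(G)=\int_{\bR_+^n}G(y)e^{-|y|}\,dy.$$

\n{\bf Lemma 3.4.} {\it Let $G:\bR_+^n\to\bR_+$ be concave and $1$-homogeneous, and assume that the integrals $I_j=\int_{\bR_+^j}e^{-G}$ are finite. Then $M(G)\ge L_r(1,I_1,\ldots,I_n)$.}
\medskip

\n{\it Proof.} Let $k$ be the last index with $r_k>0$. For $j\le k$, put $y^{(j)}=(y_1/r_1,\ldots,y_j/r_j)\in\bR_+^j$. Then
$$\sum_{j\le k}(r_j-r_{j+1})\,y^{(j)}=(y_1,\ldots,y_k,0,\ldots,0).$$
Since $G$ is superadditive and nonnegative, $G(y)\ge\sum_{j\le k}(r_j-r_{j+1})G(y^{(j)})$. Put $\ell(y)=\sum r_iy_i$. Integration against $e^{-|y|}$ and a change of variables give
$$M(G)\ge\sum_{j\le k}(r_j-r_{j+1})\;r_1\cdots r_j\int_{\bR_+^j}G\,e^{-\ell}.$$
Now $G\ge\ell+1-e^{\ell-G}$, so $r_1\cdots r_j\int_{\bR_+^j}Ge^{-\ell}\ge j+1-r_1\cdots r_jI_j$.\qed
\medskip

\n{\bf (3.5) Reduction to ideals.}
\smallskip

\n We use the approximation method of [Dem92]. The singularities of $X$ introduce a fixed holomorphic factor, whose contribution to the masses is of lower order.
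\medskip

\n{\bf Lemma 3.6.} {\it Let $u\in\cL$, and let $v$ be a divisorial valuation with $v(u)\ge1$. There are $\fm$-primary ideals $\fc_t$, for large $t\in\bN$, such that for every $\fm$-primary ideal $\fb$ and every $j$,
$$\limsup_{t\to\infty}\ v(\fc_t)^{-j}\,e\big(\fc_t^{[j]},\fb^{[n-j]}\big)\le e\big(u^{[j]},\fb^{[n-j]}\big).$$}

\n{\it Proof.} We may assume that $u\le0$ on a small Stein neighborhood $U$ of $0$ which carries a finite map $\pi$ to the ball of radius $1/(2e)$ in $\bC^n$. Put $\eta=d\pi_1\wedge\ldots\wedge d\pi_n$. Choose a holomorphic function $h\not\equiv0$ on $U$ which vanishes at $0$ and on the singular locus, and whose divisor on $U_{\rm reg}$ is at least that of $\eta$. Then $W=U\smallsetminus\{h=0\}$ is a Stein manifold on which $\pi$ is \'etale. Let $\cH_t$ be the Hilbert space of holomorphic functions $f$ on $U$ with
$$\|f\|^2=\int_W|f/h|^2e^{-2tu}|\eta|^2<+\infty,$$
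and let $I_t\subset\cO$ be the ideal which it generates.

Fix $x\in W$. Apply (A) with $\sigma=\pi-\pi(x)$ to the section which equals $\eta$ at $x$ and vanishes at the other points of $Z$. The resulting form $F$ is $L^2$, so it extends to $U_{\rm reg}$. By normality $f=hF/\eta$ is holomorphic on $U$. It satisfies $f(x)=h(x)$ and $\|f\|\le Ce^{-tu(x)}$. On the other hand, by coherence and the open mapping theorem, $\sup_{\|f\|\le1}|f|\le C_t|I_t|$ near $0$. Therefore
$$\log|I_t|\ge tu+\log|h|-O(1).$$

Write $v=\lambda\ord_D$, and let $y_1=0$ be an equation of $D$ at a general point. There $u\le\lambda^{-1}\log|y_1|+O(1)$. So the finiteness of $\|f\|$ forces $v(f)\ge t-C$, with $C$ independent of $t$. Fix an integer $q\ge1/v(\fm)$ and put $\fc_t=I_t+\fm^{qt}$. Then $v(\fc_t)\ge t-C$. Since $u\le0$, we also have
$$\log|\fc_t|\ge tu+w_t-O(1),\qquad w_t=\max(\log|h|,\,qt\log\|z\|).$$

The number $e(w_t,\fm^{[n-1]})$ is bounded independently of $t$, by the colength of the ideal generated by $h$ and $n-1$ general linear forms. By comparison with multiples of $\log\|z\|$, it follows that $e(w_t^{[k]},u^{[j-k]},\fb^{[n-j]})=O(t^{k-1})$ for $1\le k\le j$. Expanding $tu+w_t$, we obtain
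$$e\big(\fc_t^{[j]},\fb^{[n-j]}\big)\le t^j\,e\big(u^{[j]},\fb^{[n-j]}\big)+O(t^{j-1}),$$
which proves the lemma.\qed
\medskip

\n{\bf (3.7) From ideals to concave functions.}
\smallskip

\n This step takes the place of the degeneration to monomial ideals in [dFEM04] and [DP14]. It is a variant of the flag valuations of [LM09] and of the concave transform of [BC11]. The last curve of our flag may be reducible, and we attach a separate concave function to each of its branches.

Let $\fb,\fc$ be $\fm$-primary ideals, and let $x_1,\ldots,x_n$ be general linear combinations of generators of $\fb$. Put $J=(x_1,\ldots,x_n)$ and $\cO_j=\cO/(x_{j+1},\ldots,x_n)$. Since klt singularities are Cohen--Macaulay, the $x_j$ form a regular sequence. The general choice ensures that $J$ is a reduction of $\fb$, that $\cO_1$ is reduced (Bertini), and that
$$e(\fc\,\cO_j)=e\big(\fc^{[j]},\fb^{[n-j]}\big),\qquad1\le j\le n$$
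(see [HS06, \S17.4]). Number the branches of the curve defined by $\cO_1$. Let $\ord_i$ be the order of vanishing on the normalization of the $i$-th branch, and put $d_i=\ord_i(x_1)$. Then $\sum d_i=\dim\cO/J=e(\fb)$.

For $f\in\cO\smallsetminus\{0\}$ we define nonzero elements $f_j\in\cO_j$, starting with $f_n=f$. For $j\ge2$, write $f_j=x_j^{\alpha_j}f_j'$ with $\alpha_j$ maximal, and let $f_{j-1}$ be the image of $f_j'$ in $\cO_{j-1}$. Finally put
$$\alpha_1=\min_i\ \ord_i(f_1)/d_i,$$
and let $\iota(f)$ be the \emph{smallest} index at which this minimum is attained. We write $\alpha(f)=(\alpha_1,\ldots,\alpha_n)$, and we call $\nu(f)=(\iota(f),\alpha(f))$ the \emph{value} of $f$. Values are ordered lexicographically by $(\alpha_n,\ldots,\alpha_1,\iota)$. They have the following properties.
\smallskip

(i) If $\nu(f)<\nu(g)$, then $\nu(f+g)=\nu(f)$. Hence a nontrivial linear combination of elements with distinct values has one of these values.

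(ii) If $\iota(f)=\iota(g)=i$, then $\nu(fg)=(i,\alpha(f)+\alpha(g))$. Indeed $f_1g_1$ is nonzero on the $i$-th branch, so $(fg)_j=f_jg_j$ for all $j$, and $i$ is again the smallest minimizing index.

(iii) We have $\alpha(f)\in\bR_+^j$ if and only if the image of $f$ in $\cO_j$ is nonzero. In that case $\nu(f)$ depends only on this image.

(iv) If $f\in J^k$, then $|\alpha(f)|\ge k$. This follows from the identity $(J^l\cO_j:x_j)=J^{l-1}\cO_j$ for regular sequences.

(v) There is an integer $N_0$ such that $(i,\alpha)$ is a value for every $\alpha$ in
$$\Lambda_i=\big(N_0+d_i^{-1}\bN\big)\times\bN^{n-1}.$$
Indeed, the conductor of $\cO_1$ contains elements of any large order on one branch which vanish on the other branches. Lift such an element to $\cO$ and multiply it by $x_2^{\alpha_2}\cdots x_n^{\alpha_n}$.
\smallskip

For $y\in\bR_+^n$, let $g_i(y)$ be the largest $l$ for which some $f\in\fc^l$ has $\iota(f)=i$ and $\alpha(f)\le y$ coordinatewise. Put $g_i(y)=0$ if there is no such $l$. Since $J$ contains a power of $\fc$, (iv) gives $g_i(y)\le C(1+|y|)$. The function $g_i$ is increasing, and it is superadditive by (ii). By Fekete's lemma,
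$$G_i(y)=\lim_{s\to\infty}\frac{g_i(sy)}s=\sup_{s>0}\frac{g_i(sy)}s$$
exists. It is increasing, concave and $1$-homogeneous on $\bR_+^n$.
\medskip

\n{\bf Proposition 3.8.} {\it With this notation,
$$\sum_id_i\int_{\bR_+^j}e^{-G_i}\le e\big(\fc^{[j]},\fb^{[n-j]}\big),\qquad 1\le j\le n,\leqno{\rm(a)}$$
$$\sum_id_i\,M(G_i)\le\liminf_{k\to\infty}\frac{(n+1)!}{k^{n+1}}\sum_{l\ge1}\dim\frac{\fc^l+\fb^k}{\fb^k}.\leqno{\rm(b)}$$}

\n{\it Proof.} (a) If $\alpha\in\Lambda_i\cap\bR_+^j$ and $G_i(\alpha)<l$, then $(i,\alpha)$ is the value of an element of $\cO$, but of no element of $\fc^l$. Choose one element for each such pair. By (i) and (iii), their images in $\cO_j/\fc^l\cO_j$ are linearly independent. Rounding points down to $\Lambda_i$, we get
$$\dim\cO_j/\fc^l\cO_j\ge\sum_id_i\vol_j\{y\in\bR_+^j:\ G_i(y)<l,\ y_1\ge N_0\}.$$
Multiply by $j!/l^j$ and let $l\to\infty$. By homogeneity, $j!\vol_j\{G_i<1\}=\int_{\bR_+^j}e^{-G_i}$, and (a) follows.

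(b) Choose $N_1$ such that $\fb^k\subset J^{k-N_1}$ for all large $k$. By (i) and (iv), $\dim(\fc^l+\fb^k)/\fb^k$ is at least the number of values $(i,\alpha)$ of elements of $\fc^l$ with $|\alpha|<k-N_1$. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $\bR^n$. If $\alpha\in\Lambda_i$ and $1\le l\le g_i(\alpha-N_0\varepsilon_1)$, then $(i,\alpha)$ is the value of an element of $\fc^l$, by (ii) and (v). Summing over $l$ and rounding points up, we find
$$\sum_{l\ge1}\dim\frac{\fc^l+\fb^k}{\fb^k}\ge\sum_i\ \sum_{\alpha\in\Lambda_i,\ |\alpha|<k-N_1}g_i(\alpha-N_0\varepsilon_1)\ge\sum_id_i\int_{|y|<k-N_2}g_i(y)\,dy,$$
with $N_2=N_0+N_1+n$. Rescale by $k$ and apply Fatou's lemma. By homogeneity, $(n+1)!\int_{|y|<1}G_i=M(G_i)$, and (b) follows.\qed
\medskip

\n For $\lambda>0$, apply Lemma 3.4 to each $\lambda G_i$ and sum with the coefficients $d_i$. By (a), this gives
$$\lambda\sum_id_i\,M(G_i)\ge L_r\Big(\big(\lambda^{-j}e(\fc^{[j]},\fb^{[n-j]})\big)_j\Big).\leqno(3.9)$$

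\n{\bf (3.10) End of the proof.}
\smallskip

\n Let $r$ be admissible for $\varphi$, and let $v$ be a divisorial valuation with $v(\varphi)\ge1$. We claim that $A(v)\ge|r|$. Fix $p$ so large that $v(\varphi_p)\ge1$, and put
$$S_m=\liminf_{k\to\infty}\frac{(n+1)!}{(mk)^{n+1}}\int_0^\infty\dim\frac{\fa_s(v)+\fb_m^k}{\fb_m^k}\,ds.$$

Let $\fc_t$ be given by Lemma 3.6 for $u=\varphi_p$, and carry out 3.7 with $\fb=\fb_m$ and $\fc=\fc_t$. Since $\fc_t^l\subset\fa_s(v)$ for $s\le l\,v(\fc_t)$, Proposition 3.8(b) gives
$$S_m\ge m^{-n-1}v(\fc_t)\sum_id_i\,M(G_i).$$
We apply (3.9) with $\lambda=v(\fc_t)/m$ and let $t\to\infty$. The result is
$$S_m\ge L_r\Big(\big(e(\varphi_p^{[j]},\rho_m^{[n-j]})\big)_j\Big).$$
By (3.3), $\liminf S_m\ge e_0|r|$ as $m$ runs through the factorials.

We now bound $S_m$ from above. There is an integer $q$ with $\fm^{qm}\subset\fb_m$ for all $m$. By Izumi's inequality $v\le C\ord_\fm$ (see [Li18]), we have $\fa_s(v)\subset\fb_m^k$ for $s\ge C'mk$, with $C'$ independent of $m$ and $k$. Since $\fb_m^k\subset\fb_{mk}$,
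$$\int_0^\infty\dim\frac{\fa_s(v)+\fb_m^k}{\fb_m^k}\,ds\le\int_0^\infty\dim\frac{\fa_s(v)+\fb_{mk}}{\fb_{mk}}\,ds+C'mk\,\dim\frac{\fb_{mk}}{\fb_m^k}.$$
By (C), it follows that
$$S_m\le e_0A(v)+C'(n+1)\big(m^{-n}e(\fb_m)-e_0\big).$$
The last term tends to $0$, and the claim is proved.

By (B), we conclude that $c(\varphi)\ge|r|$ for every admissible $r$. If $e_1(\varphi)=0$, then $(r_1,0,\ldots,0)$ is admissible for every $r_1>0$, so $c(\varphi)=+\infty$. Otherwise $(r_1(\varphi),\ldots,r_n(\varphi))$ is admissible by Corollary 2.2. This proves Theorem 1.4.\qed

\section{The remainder term}

\n From now on we are in the smooth case. Let $\cJ(m\varphi)$ be the ideal of germs $f$ such that $|f|^2e^{-2m\varphi}$ is integrable near $0$. Let $w_{\zeta,\beta}(f)$ be the minimum of $\langle\beta,\alpha\rangle$ over the monomials $\zeta^\alpha$ occurring in $f$, and put $\one=(1,\ldots,1)$.
\medskip

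\n{\bf Lemma 4.1.} {\it If $\varphi\le\psi_{\zeta,\beta}+O(1)$, then $w_{\zeta,\beta}(\cJ(m\varphi))\ge m-|\beta|$ for all $m\in\bN$. Conversely, if $w_{\zeta,\beta}(\cJ(m\varphi))\ge m-C$ for all $m$, then $\varphi\le\psi_{\zeta,\beta}+O(1)$.}
\medskip

\n{\it Proof.} Write $\psi=\psi_{\zeta,\beta}$. The ideal $\cJ(m\psi)$ is generated by the $\zeta^\alpha$ with $\langle\beta,\alpha+\one\rangle>m$, which gives the first assertion. For the second, [Dem92] yields
$$m\varphi\le\log|\cJ(m\varphi)|+O(1)\le(m-C)\psi+O(1).$$
As $m$ is arbitrary, the convex function $t\mapsto\sup_{\{\psi\le t\}}\varphi$ has slope at least $1$ at $-\infty$, hence everywhere. So it is at most $t+O(1)$ as $t\to-\infty$.\qed
\medskip

We apply 3.7 with $\fb=\fm$. The $x_j$ are now general linear coordinates, there is a single branch, and we obtain a single function $G$. We write $\bC^k=\{x_{k+1}=\ldots=x_n=0\}$. The use of (A) along a flag to prescribe initial monomials, in the next proof, is in the spirit of [Ph14].
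\medskip

\n{\bf Proposition 4.2.} {\it Let $v$ be a divisorial valuation with $v(\varphi)\ge1$, and let $G$ be attached to an $\fm$-primary ideal $\fc$. Then
$$\tau(\varphi)\le n^2A(v)-(n^2-1)\,v(\fc)\,M(G).$$}

\n{\it Proof.} We first look for coordinates on which $v$ is large. Let $f\ne0$, $s>0$ and $a\in\bN^n$ satisfy $s\alpha_k(f)<a_k+1$ for all $k$. We claim that there is a germ $F$ with $\alpha(F)=a$ such that $|F|^2|f|^{-2s}$ is integrable near $0$.

On $\bC^1$, take $F_1=x_1^{a_1}$. Suppose that $|F_{k-1}|^2|f_{k-1}|^{-2s}$ is integrable near $0\in\bC^{k-1}$. By (A), $F_{k-1}$ has an extension $F'$ such that
$$|F'|^2\,|f_k'|^{-2s}\,|x_k|^{-2}(\log|x_k|)^{-2}$$
is integrable near $0\in\bC^k$. Put $F_k=x_k^{a_k}F'$. Since $a_k-s\alpha_k(f)>-1$, the function $|F_k|^2|f_k|^{-2s}$ is integrable. The germ $F=F_n$ proves the claim.

Fix $\delta>0$ and an index $j$. By the definition of $G$, there are $s$, $l$ and $f\in\fc^l$ such that $s\alpha(f)<\one+\varepsilon_j$ in each coordinate and $sl\,v(\fc)\ge v(\fc)G(\one+\varepsilon_j)-\delta$. The claim provides a germ $\zeta_j$ with $\alpha(\zeta_j)=\varepsilon_j$, and the integrability gives
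$$v(\zeta_j)+A(v)\ge s\,v(f)\ge v(\fc)\,G(\one+\varepsilon_j)-\delta.$$
The linear parts of $\zeta_1,\ldots,\zeta_n$ form an invertible triangular matrix, so the $\zeta_j$ are local coordinates. The probability measure $y_je^{-|y|}dy$ has barycenter $\one+\varepsilon_j$. By Jensen's inequality and homogeneity,
$$\sum_jG(\one+\varepsilon_j)\ge\int_{\bR_+^n}G(y)\,|y|\,e^{-|y|}\,dy=(n+1)M(G).$$
Therefore
$$\sum_jv(\zeta_j)\ge(n+1)\,v(\fc)M(G)-nA(v)-n\delta.\leqno(4.3)$$

Next we bound $v$ from above by a monomial valuation. For nonzero germs $h_1,\ldots,h_n$, the form $\bigwedge dh_i/h_i$ has at most a simple pole along the divisor which defines $v$. This gives the standard inequality
$$v\big(\Jac(h_1,\ldots,h_n)\big)\ge\sum_i v(h_i)-A(v).$$
We apply it to a germ $f$ and to the $\zeta_i$ with $i\ne j$, and get
$$v(\partial f/\partial\zeta_j)\ge v(f)-\beta_j,\qquad\text{where }\ \beta_j=A(v)-\sum_{i\ne j}v(\zeta_i).$$
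The choice $f=\zeta_j$ shows that $\beta_j>0$. If $\zeta^\alpha$ occurs in $f$, then $\partial^\alpha f$ is a unit, so $0\ge v(f)-\langle\beta,\alpha\rangle$. Thus $v\le w_{\zeta,\beta}$ on $\cO$.

Since $v(\cJ(m\varphi))\ge m-A(v)$, Lemma 4.1 shows that $\beta$ is a weight of $\varphi$. Finally $|\beta|=nA(v)-(n-1)\sum v(\zeta_j)$. We insert (4.3) and let $\delta\to0$.\qed
\medskip

\n{\it Proof of Theorem 1.8.} Let $r$ be admissible for $\varphi$. Take $v$, $p$ and $\fc_t$ as in 3.10, and let $G^t$ be the function attached to $\fc_t$. By (3.9) with $\lambda=v(\fc_t)$, Lemma 3.6 and (3.3), we have $\liminf v(\fc_t)M(G^t)\ge|r|$. Proposition 4.2 and (B) then give
$$\tau(\varphi)\le n^2c(\varphi)-(n^2-1)|r|.\leqno(4.4)$$
The theorem is the case $r_j=r_j(\varphi)$.\qed

\section{The case of equality}

\n We arrange weights in decreasing order. If $\beta$ is a weight of $\varphi$, comparison with $\psi_{\zeta,\beta}$ (cf.\ [DP14, Remark 1.6]) gives
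$$\beta_1\cdots\beta_j\;e_j(\varphi)\ge1,\qquad \beta_1+\ldots+\beta_j\ge c_j(\varphi).\leqno(5.1)$$
The coordinates attached to a convergent sequence of weights need not converge. The next lemma deals with this difficulty.
\medskip

\n{\bf Lemma 5.2.} {\it Let $b\in\bR_+^n$ be a limit of weights of $\varphi$. Assume that all $b_j$ are positive, or that $\varphi=\log|\fa|$ for an ideal $\fa$. Then, in suitable holomorphic coordinates,
$$\varphi\le\max_{j:\,b_j>0}\ b_j^{-1}\log|\zeta_j|+O(1).$$}

\n{\it Proof.} We look for an invertible formal map $z=\Phi(\zeta)$, with $\Phi(0)=0$, such that the coefficient of $\zeta^\alpha$ in $f\circ\Phi$ vanishes whenever
$$f\in\cJ(m\varphi)\quad\text{and}\quad\langle b,\alpha\rangle<m-|b|.$$
These are polynomial equations in countably many unknowns, namely the coefficients of $\Phi$ and the inverse of $\det\Phi'(0)$. Every finite subsystem has a solution, by Lemma 4.1 applied to a weight close to $b$. Since $\bC$ is uncountable, the Nullstellensatz holds in countably many variables. Hence the whole system has a solution $\Phi$.

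Suppose that all $b_j$ are positive, and choose an integer $K\ge2$ with $K\min b_j\ge\max b_j$. A substitution $\zeta\mapsto\zeta+O(\|\zeta\|^K)$ preserves $w_{\zeta,b}$. So the Taylor polynomial of $\Phi$ of degree $K$ is also a solution, and Lemma 4.1 applies.

Suppose that $\varphi=\log|\fa|$. Since $\fa^m\subset\cJ(m\varphi)$ for all $m$, we have $w_{\zeta,b}(f\circ\Phi)\ge1$ for $f\in\fa$. For generators $f_i$ of $\fa$, this means that $f_i\circ\Phi=\sum_\alpha u_{i\alpha}\zeta^\alpha$, with formal series $u_{i\alpha}$ and finitely many $\alpha$ satisfying $\langle b,\alpha\rangle\ge1$. By Artin's approximation theorem [Art68], these equations have a convergent solution which agrees with $(\Phi,u_{i\alpha})$ to first order. It provides the required coordinates.\qed
\medskip

\n{\bf (5.3) Equality in the Demailly--Pham bound.}
\smallskip

\n Assume that $e_1(\varphi)>0$ and that $r$ is admissible with $|r|=c(\varphi)$. We show that \emph{$r$ is a limit of weights of $\varphi$}. By (4.4) we have $\tau(\varphi)=c(\varphi)$, so some limit $b$ of weights satisfies $|b|=|r|$. Let $k$ be the last index with $r_k>0$. By (5.1), $b_1\cdots b_j\ge r_1\cdots r_j$ for $j\le k$. Hence
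$$0\ge\sum_{j\le k}(b_j-r_j)\ge\sum_{j\le k}r_j\log\frac{b_j}{r_j}=\sum_{j\le k}(r_j-r_{j+1})\log\frac{b_1\cdots b_j}{r_1\cdots r_j}\ge0.$$
All these inequalities are equalities, which forces $b=r$.

Together with Lemma 5.2, this proves (a)$\Rightarrow$(c) in Theorem 1.10. Conversely, (c) gives $c(\varphi)\le E(\varphi)$, hence (a). Both arguments apply to the numbers $\tilde e_j$ as well, because the sequence $(\tilde e_{j-1}/\tilde e_j)_j$ is admissible by [DP14, Lemma 2.1].
\medskip

\n{\bf (5.4) Equality in Pham's bound.}
\smallskip

\n If (c) holds, then $\gamma_1+\ldots+\gamma_j\le r_1(\varphi)+\ldots+r_j(\varphi)$ by (5.1). With (1.9) and induction on $j$, this gives $\gamma_j=r_j(\varphi)$, hence (b).

Assume (b). Put $a_j=1/\gamma_j$, so that $a_1\le\ldots\le a_n$, and
$$\lambda_j=\sum_{i<j}(a_{i+1}-a_i)\,c_i(\varphi)=a_jc_j(\varphi)-j\ \ge0.$$
In 3.7 we may choose the general coordinates so that $c(\varphi|_{\bC^j})=c_j(\varphi)$ for all $j$. Let $f\ne0$ and $s>0$ satisfy $s\alpha(f)\le a$. We claim that
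$$u_j=a_j^{-1}\big(s\log|f_j|+\lambda_j\,\varphi|_{\bC^j}\big)$$
has threshold at least $1$ on $\bC^j$. This is clear for $j=1$. For the induction step, write $u_{j+1}=\theta\log|x_{j+1}|+u'$, where $\theta=s\alpha_{j+1}(f)/a_{j+1}\le1$. Then $u'$ is psh, and
$$u'|_{\bC^j}=\frac{a_j}{a_{j+1}}\,u_j+\Big(1-\frac{a_j}{a_{j+1}}\Big)\,c_j(\varphi)\,\varphi|_{\bC^j}.$$
This restriction has threshold at least $1$ by H\"older's inequality. Extending the constant function $1$ by (A), we obtain $c(u_{j+1})\ge1$. The claim follows.

For a divisorial valuation with $v(\varphi)\ge1$, the case $j=n$ gives $s\,v(f)+\lambda_n\le a_nA(v)$. Thus the function $G$ attached to any $\fm$-primary ideal $\fc$ satisfies
$$v(\fc)\,G(a)\le n+a_n\big(A(v)-c(\varphi)\big).$$

Choose such valuations $v_k$, $k\ge1$, with $A(v_k)\to c(\varphi)$. By Lemma 3.6, choose ideals $\fc_k$ with $v_k(\fc_k)^{-n}e(\fc_k)\le e_n(\varphi)+1/k$. Let $H_k$ be $v_k(\fc_k)$ times the function attached to $\fc_k$. The numbers $H_k(a)$ are bounded, so $0\le H_k(y)\le C|y|$. After passing to a subsequence, $H_k$ converges on the open orthant to a concave homogeneous function $H$. By Proposition 3.8(a), Fatou's lemma and (b),
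$$H(a)\le n,\qquad\int_{\bR_+^n}e^{-H}\le e_n(\varphi)=a_1\cdots a_n.$$
Let $\ell(y)=\sum\ell_jy_j$ be a linear function with $\ell\ge H$ and $\ell(a)=H(a)$. Then $\sum a_j\ell_j\le n$, while $\int e^{-\ell}\le\int e^{-H}$ gives $\prod a_j\ell_j\ge1$. By the equality case of the arithmetic-geometric inequality, $\ell_j=\gamma_j$. The two integrals are then equal, so $H=\ell$. Consequently $M(H_k)\to\sum\gamma_j=c(\varphi)$, and Proposition 4.2 gives $\tau(\varphi)=c(\varphi)$.

Let $b$ be a limit of weights with $|b|=c(\varphi)$. By (5.1), we have $\prod b_j\ge\prod\gamma_j$, and the sums $D_j=\sum_{i\le j}(b_i-\gamma_i)$ are nonnegative. Also $D_n=0$. Hence
$$0\le\sum_j\log\frac{b_j}{\gamma_j}\le\sum_ja_j(b_j-\gamma_j)=\sum_{j<n}(a_j-a_{j+1})D_j\le0,$$
so $b=\gamma$. By Lemma 5.2, $\varphi\le\psi+O(1)$ with $\psi=\psi_{\zeta,\gamma}$ for some $\zeta$. For large $p$ we also have $\varphi_p\le\psi+O(1)$, and therefore $e_n(\varphi_p)=e_n(\psi)$. Corollary 2.3 gives $e_j(\varphi)=e_j(\psi)$ for all $j$, that is, $\gamma_j=r_j(\varphi)$. This proves (c) and completes the proof of Theorem 1.10.\qed
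\medskip

\n{\bf (5.5) Proof of Theorem 1.11.}
\smallskip

\n Let $\varphi=\log|\fa|$. If $\fa$ has the integral closure of $(\zeta_1^{a_1},\ldots,\zeta_k^{a_k})$ with $a_1\le\ldots\le a_k$, then $e_j(\varphi)=a_1\cdots a_j$ for $j\le k$ and $e_j(\varphi)=+\infty$ for $j>k$. Thus $E(\varphi)=\sum1/a_j=c(\varphi)$.

Conversely, assume that $c(\varphi)=E(\varphi)$. Let $k$ be the last index with $e_k(\varphi)<+\infty$. For $j\le k$ the $e_j(\varphi)$ are integers, so $a_j=1/r_j(\varphi)$ is rational. By 5.3 and Lemma 5.2, there are coordinates in which
$$\log|\fa|\le\psi+O(1),\qquad\psi=\max_{j\le k}a_j\log|\zeta_j|.$$

Let $P$ be a very general $k$-plane through $0$. Then $\zeta'=(\zeta_1,\ldots,\zeta_k)$ restricts to coordinates on $P$, and we may take the remaining coordinates $\zeta''$ to be equations of $P$. For every integer $p$, the ideal $(\fa+\fm^p)|_P$ has multiplicity $e_k(\varphi_p)$. These numbers are bounded. So $\fa|_P$ has finite colength, and its multiplicity is $e_k(\varphi)=a_1\cdots a_k$.

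After raising $\fa$ to a power which clears the denominators of the $a_j$, Rees's theorem [HS06, Theorem 11.3.1] shows that $\log|\fa|=\psi+O(1)$ on $P$. Restricting to the coordinate axes of $P$, we see that the $a_j$ are integers. Finally, each generator $f$ of $\fa$ satisfies $|f|\le Ce^{\psi(\zeta')}$, and the Schwarz lemma gives
$$|f(\zeta',\zeta'')-f(\zeta',0)|\le C'\|\zeta''\|\,e^{\psi(\zeta')}.$$
Hence $\log|\fa|=\psi+O(1)$ on a whole neighborhood of $0$. This means that $\fa$ and $(\zeta_1^{a_1},\ldots,\zeta_k^{a_k})$ have the same integral closure.\qed

\end{document}
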